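\documentclass[leqno,twoside]{amsart}
\usepackage{amssymb,bm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\bm{n}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A pressure-Poisson method without an inf-sup condition]
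{Convergence of a pressure-Poisson method in Lipschitz domains without an inf-sup condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pressure-Poisson method of Shirokoff \& Rosales for the Navier-Stokes equations, with first or second order backward differences and an explicit pressure, is stable and convergent in every bounded Lipschitz domain. On polygons and polyhedra this remains true after a finite element discretization. No compatibility between the velocity and pressure spaces is needed, and no relation between the time step and the mesh size. The convection term is explicit, with a cutoff at large speeds. For $L^2$ data, a subsequence of the approximations converges to a global weak solution, in two and three dimensions. For smooth solutions, continuous elements of equal order converge at the optimal rate in the energy norm. We also obtain this rate for the pressure of flows started from rest, under a mild step restriction. The proofs rest on an energy identity that holds for an arbitrary pair of orthogonal projections.
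\end{abstract}

\maketitle

\section{Introduction}

A pressure-Poisson method advances an incompressible flow without solving a saddle point problem. It computes the pressure from past velocities by a Neumann problem, and then the new velocity by one implicit step of a heat equation. Such methods are run on domains with corners, often with the same continuous finite elements for velocity and pressure, although these pairs violate the inf-sup condition (see~\cite{Li,LLP10}). The convergence theory covers much less. This paper proves convergence in that setting for the method of Shirokoff and Rosales~\cite{SR,RSSZ}.

The method starts from the system
\begin{equation}\label{eqnSRu}
\left\{\begin{aligned}
\partial_t u+(u\cdot\nabla)u-\nu\Delta u+\nabla p&=f &&\text{in }\Omega,\\
u\times\n=0,\qquad \dv u&=0 &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
in which the pressure solves
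\begin{equation}\label{eqnSRp}
\left\{\begin{aligned}
\Delta p&=\dv\bigl(f-(u\cdot\nabla)u\bigr)&&\text{in }\Omega,\\
\n\cdot\nabla p&=\bigl(f-(u\cdot\nabla)u+\nu\Delta u+\lambda u\bigr)\cdot\n-\mathcal C&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\nu>0$ is the viscosity, $\lambda\geq0$ is a damping parameter, and the constant $\mathcal C$ makes \eqref{eqnSRp} solvable. If $\dv u$ and $u\cdot\n$ vanish initially then they vanish for all time, and $u$ solves the Navier-Stokes equations with the no-slip condition. In that case $\mathcal C=0$, and \eqref{eqnSRp} has the weak form
\begin{equation}\label{eqnSRweak}
(\nabla p,\nabla q)=\bigl(f-(u\cdot\nabla)u+\nu\Delta u+\lambda u,\nabla q\bigr)\qquad\text{for all }q\in H^1(\Omega).
\end{equation}
The schemes we study treat the viscous term implicitly in \eqref{eqnSRu} and explicitly in \eqref{eqnSRweak}.

Ignatova, Iyer, Kelliher, Pego and Zarnescu~\cite{IIKPZ} constructed global weak solutions of \eqref{eqnSRu}--\eqref{eqnSRp}, and of the related system of Johnston and Liu~\cite{JL}, for data that need not be divergence free. They were motivated by computations in polygons. They pointed out that their argument does not reach the stability or convergence of either scheme, and that their existence theorem for \eqref{eqnSRu}--\eqref{eqnSRp} excludes polygons. For the Shirokoff-Rosales method there is extensive numerical evidence~\cite{SR,RSSZ}, but we know of no convergence proof in any domain.

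More is known about the Johnston-Liu scheme and the closely related consistent splitting schemes of Guermond and Shen~\cite{GSconsistent}. Liu, Liu and Pego~\cite{LLP07,LLP09} proved that the first order scheme converges to strong solutions without an inf-sup condition, using $C^1$ velocity elements in $C^3$ domains (see also~\cite{IPZ}). Huang and Shen~\cite{HS23,HS26} treated time-discrete schemes of orders two to four, built on shifted difference formulas, again in $C^3$ domains. These results depend on an estimate for the commutator of the Laplacian and the Leray projection, which fails in domains with corners~\cite{CP}. For projection methods, convergence to weak solutions is known for inf-sup stable discretizations~\cite{Temam,GHLM,WeberF}. Equal order elements have been analyzed for projection methods that contain a stabilizing term, either added or inherent in the splitting~\cite{BEF,FGN}.

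We prove three results, each for the backward difference formulas of order $k=1$ and $k=2$.
\begin{itemize}
\item The scheme is stable in every bounded Lipschitz domain, for any velocity space and any pressure space (Theorem~\ref{thmStability}).
\item For $L^2$ data it converges, along a subsequence, to a global weak solution. The time step and the mesh size may tend to zero at unrelated rates (Theorem~\ref{thmConvergence}).
\item For smooth solutions, continuous elements of degree $r$ for both unknowns give a velocity error $O(\tau^k+h^r)$ in the energy norm. The pressure converges at the same rate for flows started from rest, if $\tau^k+h^r\leq Ch^{d/2}$ (Theorem~\ref{thmError}).
\end{itemize}

The difficulty is that the explicit pressure is as strong as the implicit viscosity, so it cannot be estimated as a perturbation. Our way around this is to write the computed velocity as
\[
u^n=\Pi(v^n+z^n),
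\]
where $\Pi$ is the $L^2$ projection onto the velocity space. The fields $v^n$ and $z^n$ are never computed, and they do not lie in that space. The first is orthogonal to all discrete pressure gradients. The second is a $k$-th difference of the time integral of such a gradient. The pair obeys an energy identity, whatever the two spaces are. Moreover, the equation for $v^n$ holds in all of $L^2$, so it can be tested with smooth divergence free fields. We never have to approximate these by \emph{discretely} divergence free fields, which is where the inf-sup condition usually enters.

Several ingredients have precedents. A splitting $u=v+z$ is also the main tool of~\cite{IIKPZ}, but there it is orthogonal in $H^1_0$ and local in time. The time integral of the pressure is the gauge variable of E and Liu~\cite{EL}. Guermond and Quartapelle~\cite{GQ} analyze projection methods through a velocity that lies outside the finite element space. The form of our energy resembles that of the incremental and velocity-correction projection methods~\cite{GSvelocity,GMS}.

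Our results have limits. We take divergence free initial data, and we do not treat the Johnston-Liu scheme or orders above two. We write the convection term in rotational form and cut it off at large speeds; Remark~\ref{rmkCutoff} says when the cutoff is idle. The error estimates assume a smooth solution, which corners generally destroy. The convergence theorem makes no such assumption.

\subsection*{Plan of this paper}
Section~\ref{sxnDecomposition} defines the scheme and derives the decomposition and its energy inequality. Section~\ref{sxnWeak} proves stability and convergence to weak solutions, and Section~\ref{sxnError} proves the error estimates. The appendix verifies the properties of the spatial discretizations that these proofs use.

\section{A decomposition of the discrete velocity and its energy}\label{sxnDecomposition}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded, connected Lipschitz domain with outer normal $\n$. When $d=2$, curls and cross products are formed by regarding fields as independent of $x_3$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$. Let $\V$ be the space of divergence free fields in $C_c^\infty(\Omega)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. Then $H^\perp=\nabla H^1(\Omega)$ and $V=H\cap H^1_0$ (see~\cite{Temam}).

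\subsection*{Spatial discretizations}
A spatial discretization consists of the following.
\begin{itemize}
\item A closed subspace $X_h$ of $L^2(\Omega)^d$, with orthogonal projection $\Pi$.
\item A closed, densely defined, symmetric, nonnegative form $a_h$ on $X_h$. We denote its operator by $A_h$, and put $\abs{w}_h=a_h(w,w)^{1/2}$.
\item A linear map $\curl_h$ on the domain of $a_h$ with $\norm{\curl_hw}\leq K\abs{w}_h$, where $K$ is independent of $h$.
\item A closed subspace $Y_h$ of $H^1(\Omega)$ containing the constants. The $L^2$ orthogonal projection onto $\nabla Y_h$ is $Q$.
\end{itemize}
We write $\Pi^\perp=I-\Pi$ and $Q^\perp=I-Q$. Note that $Q$ vanishes on $H$, and that $\Pi$ and $Q$ need not commute. We have three examples in mind.

\smallskip
(a) \emph{No discretization in space.} Take $X_h=L^2$, $Y_h=H^1$, $\curl_h=\curl$ and
\[
a_h(u,w)=(\curl u,\curl w)+(\dv u,\dv w),
\]
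on the fields with square integrable curl and divergence and with $u\times\n=0$. Then $A_h$ is $-\Delta$ with the boundary conditions in \eqref{eqnSRu}.

\smallskip
In the other two examples $\Omega$ is a Lipschitz polygon or polyhedron. We use shape regular simplicial meshes, with largest and smallest diameters $h$ and $h_{\min}$. We fix a degree $r\geq1$ and assume that
\begin{equation}\label{eqnMesh}
h^{r+1}h_{\min}^{-d/2}\to0\qquad\text{as }h\to0 .
\end{equation}
This allows quasi-uniform meshes and some grading. The space $Y_h$ may be \emph{any} space of continuous piecewise polynomials of positive degree, on any shape regular meshes whose size tends to zero.

\smallskip
(b) \emph{Lagrange elements.} Let $X_h$ consist of all continuous piecewise polynomial fields of degree $r$, and let $\curl_h=\curl$. The condition on $w_\parallel=w-(w\cdot\n)\n$ is imposed by Nitsche's method~\cite{Nitsche}:
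\[
a_h(u,w)=(\nabla u,\nabla w)-\int_{\partial\Omega}\Bigl(\partial_{\n}u\cdot w_\parallel+u_\parallel\cdot\partial_{\n}w-\frac{\gamma}{h_F}u_\parallel\cdot w_\parallel\Bigr).
\]
Here $h_F$ is the local mesh size and $\gamma$ is a large enough constant.

\smallskip
(c) \emph{Mixed elements}, as in~\cite{RSSZ}. Let $X_h$ be a Raviart-Thomas or Brezzi-Douglas-Marini space that contains the continuous piecewise polynomials of degree $r$. Let $\Sigma_h$ be the space that precedes it in the discrete de Rham complex without boundary conditions~\cite{AFW}. Define $\curl_hw\in\Sigma_h$ by $(\curl_hw,\xi)=(w,\curl\xi)$ for all $\xi\in\Sigma_h$, and put
\[
a_h(u,w)=(\curl_hu,\curl_hw)+(\dv u,\dv w).
\]

\subsection*{The scheme}
Fix $k\in\{1,2\}$ and a time step $\tau>0$, and let $t_n=n\tau$. For a sequence $x^n$ put
\[
\delta x^n=x^n-x^{n-1},\qquad \hat x^n=x^n-\delta^kx^n,\qquad
Dx^n=\frac1\tau\Bigl(\delta x^n+\frac{k-1}{2}\,\delta^2x^n\Bigr).
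\]
Thus $D$ is the backward difference formula of order $k$, and $\hat x^n$ is the extrapolation $x^{n-1}$ or $2x^{n-1}-x^{n-2}$. For $M>0$ define the cutoff $J(\xi)=\xi\min\{1,M/\abs{\xi}\}$. It is $1$-Lipschitz on $\R^d$.

For $n\geq1$ the scheme determines $p^n\in Y_h/\R$ and then $u^n\in X_h$ from
\begin{gather}
F^n=\Pi\bigl(f^n-\hat\omega^n\times J(\hat u^n)\bigr),\label{eqnF}\\
(\nabla p^n,\nabla q)=(F^n-\hat b^n+\lambda\hat u^n,\nabla q)\qquad\text{for all }q\in Y_h,\label{eqnP}\\
Du^n+\nu A_hu^n+\Pi\nabla p^n=F^n,\label{eqnU}
\end{gather}
and then sets $b^n=\nu A_hu^n$ and $\omega^n=\curl_hu^n$. A step costs one mass matrix solve, one scalar Poisson solve and one vector Helmholtz solve. Given $u_0\in H$, we start from
\begin{equation}\label{eqnStart}
u^n=\Pi u_0,\qquad b^n=0,\qquad\omega^n=0\qquad\text{for }n\leq0,
\end{equation}
and we let $f^n$ be the mean of $f$ over $(t_{n-1},t_n)$. Section~\ref{sxnError} uses more accurate starting values.

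\begin{remark}
In example (a), every $u^n$ is divergence free by induction, so \eqref{eqnP} is exactly the Neumann problem \eqref{eqnSRp} with extrapolated data. The rotational form differs from $(u\cdot\nabla)u$ by a gradient, so $p^n$ approximates the Bernoulli pressure. In example (c), equation \eqref{eqnP} discretizes \eqref{eqnSRweak} as it stands. The implementation in~\cite{RSSZ} differs: it drops the grad-div part of $b^n$, writes the damping as a boundary integral, does not project the force, and uses Runge-Kutta steps.
\end{remark}

\subsection*{The decomposition}
The next three lemmas apply both to the scheme and to its error. They concern sequences $u^n,b^n\in X_h$, $p^n\in Y_h$ and $F^n\in L^2$ such that
\begin{equation}\label{eqnAbstract}
Du^n+b^n+\Pi\nabla p^n=\Pi F^n,\qquad\nabla p^n=Q(F^n-\hat b^n+\lambda\hat u^n)\qquad(n\geq1),
\end{equation}
and such that $u^n=\Pi v_0$ and $b^n=0$ for $n\leq0$, where $Qv_0=0$. No relation between $b^n$ and $u^n$ is assumed.

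Put $v^n=v_0$ and $G^n=0$ for $n\leq0$. For $n\geq1$ define $v^n\in\ker Q$ and $G^n\in\nabla Y_h$ by
\begin{align}
Dv^n+Q^\perp b^n+\lambda Q^\perp\Pi^\perp\hat v^n&=Q^\perp F^n,\label{eqnV}\\
DG^n+Qb^n+\lambda Q\Pi\hat G^n&=0.\label{eqnG}
\end{align}
Finally, let $z^n=\delta^kG^n$.

\begin{lemma}\label{lmaDecomposition}
We have $u^n=\Pi(v^n+z^n)$ for all $n$. For $n\geq1$,
\begin{equation}\label{eqnFull}
D(v^n+z^n)+b^n+\nabla p^n+\lambda\Pi^\perp\hat v^n=F^n\qquad\text{in }L^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eqnG} also holds for $n\leq0$, so we may apply $\delta^k$ to it. Adding the result to \eqref{eqnV}, and omitting the index $n\geq1$, gives
\[
D(v+z)=Q^\perp F-b+Q\hat b-\lambda Q^\perp\Pi^\perp\hat v-\lambda Q\Pi\hat z .
\]
Since $Q\hat v=0$, we have $Q\Pi\hat v=-Q\Pi^\perp\hat v$. Therefore
\[
D(v+z)+b+Q\bigl(F-\hat b+\lambda\Pi(\hat v+\hat z)\bigr)+\lambda\Pi^\perp\hat v=F .
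\]
Applying $\Pi$ shows that $\Pi(v+z)$ satisfies the same recursion as $u$. The two agree for $n\leq0$, hence for all $n$. The last display is then \eqref{eqnFull}.
\end{proof}

\subsection*{The energy inequality}
Define the energy and the numerical dissipation by
\begin{gather*}
\E^n=\begin{cases}\norm{v^n}^2,&k=1,\\[2pt]
\frac12\norm{v^n}^2+\frac12\norm{2v^n-v^{n-1}}^2+\norm{\delta G^n}^2,&k=2,\end{cases}\\
\D^n=\norm{\delta^kv^n}^2+\norm{z^n}^2 .
\end{gather*}
Then $\E^0=\norm{v_0}^2$, and Lemma~\ref{lmaDecomposition} gives
\begin{equation}\label{eqnUbyE}
\norm{v^n}^2\leq2\E^n,\qquad\norm{u^n}^2\leq4\E^n+2\D^n .
\end{equation}
Unlabelled sums run over $1\leq n\leq N$.

\begin{lemma}\label{lmaEnergy}
If $\lambda\tau\leq1/2$, then for every $N\geq1$,
\begin{equation}\label{eqnEnergy}
\E^N+\frac14\sum\D^n+2\tau\sum(b^n,u^n)\leq\E^0+2\tau\sum(F^n,v^n)+\mathcal R^N .
\end{equation}
Here $\mathcal R^N=0$ if $k=1$ or $\lambda=0$. In the remaining case,
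\[
\mathcal R^N=\frac12\E^N+2\lambda(1+\lambda t_N)\,\tau\sum_{n<N}\E^n .
\]
\end{lemma}

\begin{proof}
Pair \eqref{eqnV} with $v^n$ and \eqref{eqnG} with $z^n$, and add. Since $b^n\in X_h$, Lemma~\ref{lmaDecomposition} gives $(b^n,v^n+z^n)=(b^n,u^n)$. We obtain the identity
\begin{equation}\label{eqnIdentity}
(Dv,v)+(DG,\delta^kG)+(b,u)+\lambda(\Pi^\perp\hat v,v)+\lambda(\Pi\hat G,\delta^kG)=(F,v).
\end{equation}
For $k=1$ we have $2\tau(Dv,v)=\delta\norm{v}^2+\norm{\delta v}^2$ and $2\tau(DG,\delta G)=2\norm{z}^2$. For $k=2$, expanding the squares gives
\begin{align*}
2\tau(Dv^n,v^n)&=\tfrac12\delta\bigl(\norm{v^n}^2+\norm{2v^n-v^{n-1}}^2\bigr)+\tfrac12\norm{\delta^2v^n}^2,\\
2\tau(DG^n,\delta^2G^n)&=\delta\norm{\delta G^n}^2+2\norm{z^n}^2 .
\end{align*}
In both cases,
\[
2\tau(Dv^n,v^n)+2\tau(DG^n,z^n)\geq\delta\E^n+\tfrac12\norm{\delta^kv^n}^2+2\norm{z^n}^2 .
\]
This proves the lemma when $\lambda=0$.

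For the first damping term,
\[
(\Pi^\perp\hat v,v)=\norm{\Pi^\perp v}^2-(\delta^kv,\Pi^\perp v)\geq-\tfrac14\norm{\delta^kv}^2 .
\]
For the second, put $g^n=\Pi G^n$ and sum by parts. If $k=1$,
\[
\sum(\hat g^n,\delta g^n)=\tfrac12\norm{g^N}^2-\tfrac12\sum\norm{\delta g^n}^2\geq-\tfrac12\sum\norm{z^n}^2 .
\]
If $k=2$, then $\hat g^n=g^{n-1}+\delta g^{n-1}$, and
\[
\sum(\hat g^n,\delta^2g^n)=(g^{N-1},\delta g^N)-\sum_{n<N}\norm{\delta g^n}^2+\tfrac12\norm{\delta g^N}^2-\tfrac12\sum\norm{\delta^2g^n}^2 .
\]
Here $\norm{\delta g^n}^2\leq\E^n$, $\norm{\delta^2g^n}\leq\norm{z^n}$ and $\norm{g^{N-1}}^2\leq N\sum_{n<N}\E^n$. Young's inequality gives
\[
2\lambda\tau\sum(\hat g^n,\delta^2g^n)\geq-\mathcal R^N-\lambda\tau\sum\norm{z^n}^2 .
\]
Now multiply \eqref{eqnIdentity} by $2\tau$, sum over $n$, and use $\lambda\tau\leq1/2$.
\end{proof}

The numerical dissipation controls the explicit convection term.

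\begin{lemma}\label{lmaConvection}
Let $\alpha^n\in L^2$. Let $\beta^n$ be pointwise a scalar multiple of $\hat u^n$, with $\abs{\beta^n}\leq M$. Then
\[
2\tau\sum\abs{(\alpha^n\times\beta^n,\Pi v^n)}\leq\frac18\sum\D^n+144M^2\tau^2\sum\norm{\alpha^n}^2 .
\]
\end{lemma}

\begin{proof}
The field $\alpha^n\times\beta^n$ is pointwise orthogonal to $\hat u^n$. So we may replace $\Pi v^n$ by
\[
\Pi v^n-\hat u^n=\Pi(\delta^kv^n-\hat z^n).
\]
Since $z^n=0$ for $n\leq0$, we have $\sum\norm{\hat z^n}^2\leq9\sum\norm{z^n}^2$. Hence $\sum\norm{\Pi v^n-\hat u^n}^2\leq18\sum\D^n$, and the Cauchy-Schwarz and Young inequalities give the claim.
\end{proof}

\section{Convergence to global weak solutions}\label{sxnWeak}

From now on the parameters satisfy
\begin{equation}\label{eqnParameters}
\lambda\tau\leq\tfrac12,\qquad K^2M^2\tau\leq10^{-4}\nu .
\end{equation}
The second inequality is a choice of the cutoff level $M$, and we have not optimized its constant. Neither inequality involves $h$.

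\begin{theorem}[Stability]\label{thmStability}
Let $u_0\in H$ and $f\in L^1(0,t_N;L^2)$. For any spatial discretization, the solution of \eqref{eqnF}--\eqref{eqnStart} satisfies
\[
\max_{n\leq N}\bigl(\norm{u^n}^2+\E^n\bigr)+\sum\D^n+\nu\tau\sum\abs{u^n}_h^2\leq C\Bigl(\norm{u_0}+\int_0^{t_N}\norm{f}\,dt\Bigr)^2 .
\]
The constant $C$ depends only on $\lambda t_N$. It is absolute if $k=1$ or $\lambda=0$.
\end{theorem}

\begin{proof}
The scheme has the form \eqref{eqnAbstract} with $v_0=u_0$ and $(b^n,u^n)=\nu\abs{u^n}_h^2$. Apply Lemma~\ref{lmaConvection} with $\alpha=\hat\omega$ and $\beta=J(\hat u)$, noting that $\sum\norm{\hat\omega^n}^2\leq9K^2\sum\abs{u^n}_h^2$. Then \eqref{eqnEnergy} becomes
\begin{equation}\label{eqnSchemeEnergy}
\E^N+\frac18\sum\D^n+(2-\vartheta)\nu\tau\sum\abs{u^n}_h^2\leq\norm{u_0}^2+2\tau\sum(f^n,\Pi v^n)+\mathcal R^N,
\end{equation}
where $\vartheta=1296K^2M^2\tau/\nu<1$. By \eqref{eqnUbyE}, the force term is at most $C\max_{n\leq N}(\E^n)^{1/2}\int_0^{t_N}\norm{f}\,dt$. Young's inequality, Gronwall's lemma and \eqref{eqnUbyE} complete the proof.
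\end{proof}

We now turn to convergence.

\begin{definition}\label{dfnWeak}
Let $u_0\in H$ and $f\in L^2(0,T;L^2)$. A \emph{weak solution} of the Navier-Stokes equations is a weakly continuous $u\colon[0,T]\to H$ such that $u\in L^2(0,T;V)$ and
\begin{equation}\label{eqnWeak}
(u(t),\varphi)+\int_0^t\bigl[\nu(\nabla u,\nabla\varphi)+((u\cdot\nabla)u,\varphi)\bigr]\,ds=(u_0,\varphi)+\int_0^t(f,\varphi)\,ds
\end{equation}
for all $\varphi\in\V$ and $t\in[0,T]$. It is a \emph{Leray-Hopf solution} if also, for all $t\in[0,T]$,
\begin{equation}\label{eqnLeray}
\norm{u(t)}^2+2\nu\int_0^t\norm{\nabla u}^2\,ds\leq\norm{u_0}^2+2\int_0^t(f,u)\,ds .
\end{equation}
\end{definition}

We consider a sequence of discretizations, indexed by $h\to0$. We assume the following, for the sequence and each of its subsequences.
\begin{enumerate}
\item[(A1)] $\Pi\to I$ strongly on $L^2$, and each $q\in H^1(\Omega)$ is an $H^1$ limit of functions $q_h\in Y_h$.
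\item[(A2)] If $\norm{w_h}+\abs{w_h}_h$ is bounded, then $(w_h)$ is precompact in $L^2$. If moreover $w_h\to w$ and $w\in H$, then $w\in V$, $\curl_hw_h\rightharpoonup\curl w$ in $L^2$, and $\norm{\nabla w}\leq\liminf\abs{w_h}_h$.
\item[(A3)] If $\varphi\in\V$, then $\Pi\varphi\to\varphi$ in $L^\infty$ and $\abs{\Pi\varphi}_h\to\norm{\nabla\varphi}$.
\end{enumerate}
None of these conditions relates $X_h$ to $Y_h$. Proposition~\ref{ppnExamples} verifies them in examples (a), (b) and (c). In example (a) the spaces do not depend on $h$, which then only labels the time steps.

We extend $f$ by zero beyond $T$. For any sequence $x^n$, we write $x_h$ for the function equal to $x^n$ on $(t_{n-1},t_n]$.

\begin{theorem}[Convergence to weak solutions]\label{thmConvergence}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain. Let $T>0$, $u_0\in H$, $f\in L^2(0,T;L^2)$, $k\in\{1,2\}$ and $\lambda\geq0$. Assume \textup{(A1)--(A3)} and \eqref{eqnParameters}, and let $\tau\to0$ and $M\to\infty$ as $h\to0$. Then there are a subsequence and a weak solution $u$ such that
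\[
u_h\to u\quad\text{and}\quad\curl_hu_h\rightharpoonup\curl u\qquad\text{in }L^2(0,T;L^2).
\]
If $M^2\tau\to0$, and $k=1$ or $\lambda=0$, then $u$ is a Leray-Hopf solution. If $d=2$, the whole sequence converges.
\end{theorem}

\begin{remark}\label{rmkCutoff}
In examples (b) and (c), Theorem~\ref{thmStability} and an inverse inequality give $\norm{\hat u^n}_{L^\infty}\leq Ch_{\min}^{-d/2}$, with $C$ independent of $M$. If $\tau=o(h_{\min}^d)$, we may therefore choose $M$ with $M^2\tau\to0$ so that the cutoff never acts. This is the classical restriction for explicit convection with rough data (compare~\cite[Chapter III]{Temam}). For smooth solutions a much weaker restriction suffices, by Theorem~\ref{thmError}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmConvergence}]
Theorem~\ref{thmStability} bounds $u_h$ and $v_h$ in $L^\infty(0,T;L^2)$, and $\abs{u_h}_h$ in $L^2(0,T)$. It also gives $\tau\sum\D^n\to0$. Since $\delta^ku=\Pi(\delta^kv+\delta^kz)$, it follows that
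\begin{equation}\label{eqnDefects}
z_h\to0\quad\text{and}\quad\hat u_h-u_h\to0\qquad\text{in }L^2(0,T;L^2).
\end{equation}

\emph{Step 1: Weak convergence at each time.}
Let $\varphi\in\V$. Since $Q\varphi=0$, pairing \eqref{eqnV} with $\varphi$ gives
\begin{equation}\label{eqnTested}
(Dv^n,\varphi)+\nu a_h(u^n,\Pi\varphi)+\bigl(\hat\omega^n\times J(\hat u^n),\Pi\varphi\bigr)+\lambda(\hat v^n,\Pi^\perp\varphi)=(f^n,\Pi\varphi).
\end{equation}
By (A3) and the bounds above, $\tau\sum(Dv^n,\varphi)^2\leq C_\varphi$. When $k=2$ we have
\[
\delta v^n=\tfrac23\tau Dv^n+\tfrac13\delta v^{n-1},\qquad\delta v^0=0 .
\]
So for either $k$ we get $\tau\sum(\delta v^n/\tau,\varphi)^2\leq C_\varphi$, and hence
\begin{equation}\label{eqnHolder}
\abs{(v^n-v^m,\varphi)}\leq C_\varphi\abs{t_n-t_m}^{1/2}.
\end{equation}
For $q\in H^1$, condition (A1) gives $(v^n,\nabla q)=(v^n,\nabla(q-q_h))\to0$, uniformly in $n$.

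The space $\V+\nabla H^1$ is dense in $L^2$. By the Arzel\`a-Ascoli theorem and a diagonal argument, there are a subsequence and a weakly continuous $u\colon[0,T]\to H$, with $u(0)=u_0$, such that
\begin{equation}\label{eqnUniformWeak}
(v_h(t),\psi)\to(u(t),\psi)\quad\text{uniformly in }t,\text{ for each }\psi\in L^2 .
\end{equation}

\emph{Step 2: Strong convergence.}
We have $(u_h,\psi)=(v_h+z_h,\Pi\psi)$. So (A1), \eqref{eqnDefects} and \eqref{eqnUniformWeak} give $(u_h,\psi)\to(u,\psi)$ in $L^2(0,T)$ for each $\psi\in L^2$.

Let $S_m$ be the projection onto the first $m$ vectors of an orthonormal basis of $L^2$. For each $\eta>0$ there are $m_0$ and $h_0$ such that, if $m\geq m_0$ and $h\leq h_0$,
\[
\norm{w-S_mw}^2\leq\eta\bigl(\norm{w}^2+\abs{w}_h^2\bigr)\qquad\text{for all }w\text{ in the domain of }a_h .
\]
Otherwise a normalized sequence of counterexamples would contradict the precompactness in (A2). We apply this to $u_h(t)$ and integrate in time. Since $S_mu_h\to S_mu$ in $L^2(0,T;L^2)$ for each $m$, we conclude that $u_h\to u$ in $L^2(0,T;L^2)$.

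After passing to a further subsequence, $u_h(t)\to u(t)$ for almost every $t$. By (A2) and Fatou's lemma, $u\in L^2(0,T;V)$ and
\begin{equation}\label{eqnFatou}
\int_0^t\norm{\nabla u}^2\,ds\leq\liminf\int_0^t\abs{u_h}_h^2\,ds .
\end{equation}

\emph{Step 3: The equation.}
Fix $t\in(0,T]$, and let $t_N$ be the first grid point with $t_N\geq t$. The fields $w_h=\int_0^{t_N}u_h\,ds$ are bounded in $\abs{\cdot}_h$ and converge to $w=\int_0^tu\,ds\in H$. By (A2), $\curl_hw_h\rightharpoonup\curl w$. Since $t$ is arbitrary and $\omega_h$ is bounded in $L^2(0,T;L^2)$, both $\omega_h$ and $\hat\omega_h$ converge weakly to $\curl u$ in that space.

Next let $\ell$ be a limit point of the bounded sequence $a_h(w_h,\Pi\varphi)$. For $s\in\R$, apply (A2) to $w_h+s\Pi\varphi$ and use (A3). This gives
\[
\norm{\nabla w}^2+2s(\nabla w,\nabla\varphi)\leq\limsup\abs{w_h}_h^2+2s\ell .
\]
Letting $s\to\pm\infty$ shows that $\ell=(\nabla w,\nabla\varphi)$. Thus $a_h(w_h,\Pi\varphi)\to(\nabla w,\nabla\varphi)$.

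The map $J$ is $1$-Lipschitz and $M\to\infty$, so \eqref{eqnDefects} and Step 2 give $J(\hat u_h)\to u$ in $L^2(0,T;L^2)$. Finally, \eqref{eqnHolder} and \eqref{eqnUniformWeak} give
\[
\tau\sum(Dv^n,\varphi)=\Bigl(v^N+\frac{k-1}{2}\,\delta v^N-u_0,\varphi\Bigr)\to(u(t)-u_0,\varphi).
\]
Multiply \eqref{eqnTested} by $\tau$, sum, and let $h\to0$. The convection term converges because $\Pi\varphi\to\varphi$ in $L^\infty$, and the damping term vanishes because $\Pi^\perp\varphi\to0$. Since $(\curl u\times u,\varphi)=((u\cdot\nabla)u,\varphi)$, we obtain \eqref{eqnWeak}.

\emph{Step 4: The energy inequality.}
Under the additional hypotheses, $\mathcal R^N=0$ and $\vartheta\to0$ in \eqref{eqnSchemeEnergy}. Both $v^N$ and $2v^N-v^{N-1}$ converge weakly to $u(t)$, so $\norm{u(t)}^2\leq\liminf\E^N$. The force term equals $2\int_0^{t_N}(\Pi f,v_h)\,ds$, which tends to $2\int_0^t(f,u)\,ds$. With \eqref{eqnFatou}, this proves \eqref{eqnLeray}.

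When $d=2$, weak solutions are unique~\cite[Chapter III]{Temam}, so the whole sequence converges.
\end{proof}

\section{Optimal rates for elements of equal order}\label{sxnError}

In this section we use example (b) on quasi-uniform meshes, and we let $Y_h$ be the continuous piecewise polynomials of the same degree $r$ on the same mesh. Let $U$ and $P$ be smooth on $\overline\Omega\times[-1,T]$, with $\dv U=0$, with $U=0$ on $\partial\Omega$, and with
\[
\partial_tU+\curl U\times U+B+\nabla P=f,\qquad B=-\nu\Delta U .
\]
We write $U^n=U(t_n)$, and likewise for other functions of time. We take $f^n=f(t_n)$ and the starting values
\begin{equation}\label{eqnExactStart}
u^n=\Pi U^n,\qquad b^n=\Pi B^n,\qquad\omega^n=\curl U^n\qquad(n=-1,0).
\end{equation}
The implied constants in $\lesssim$ may depend on the domain, the solution and the fixed parameters, but not on $h$, $\tau$ or $M$.

\begin{theorem}[Error estimates]\label{thmError}
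Let $\Omega$ be a Lipschitz polygon or polyhedron, and let $k\in\{1,2\}$ and $r\geq1$. Assume \eqref{eqnParameters} and $M\geq\norm{U}_{L^\infty}$. There is $\tau_0>0$, independent of $h$ and $M$, such that for $\tau\leq\tau_0$ and $t_N\leq T$,
\begin{equation}\label{eqnVelocityError}
\max_{n\leq N}\norm{u^n-U^n}+\Bigl(\tau\sum\norm{\nabla(u^n-U^n)}^2\Bigr)^{1/2}\lesssim\tau^k+h^r .
\end{equation}
If $\tau^k+h^r\lesssim h^{d/2}$, there is a constant $M_0$ such that the cutoff never acts when $M\geq M_0$. If, in addition, $U$ and $P$ vanish for $t\leq0$, then for such $M$,
\begin{equation}\label{eqnPressureError}
\max_{1\leq n\leq N}\Bigl(\norm{\nabla(u^n-U^n)}+\norm{p^n-P^n}_{L^2/\R}\Bigr)\lesssim\tau^k+h^r .
\end{equation}
\end{theorem}

For example, if $d=3$, $k=2$ and $r\geq2$, the step restriction for \eqref{eqnPressureError} is $\tau\lesssim h^{3/4}$. The estimate \eqref{eqnVelocityError} needs no such restriction.

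Extrapolating the pressure creates a normal velocity of size $\tau^k$ on the boundary. The boundary conditions in \eqref{eqnSRu} leave that component free, so we can build it into the comparison solution. The next lemma provides the field that does this.

\begin{lemma}\label{lmaLifting}
There is $y\in C^\infty([-1,T];W^{1,4}(\Omega))$ such that $y_\parallel=0$ on $\partial\Omega$ and $B-y\in H$ at each time. It vanishes at those times when $U$ does.
\end{lemma}

\begin{proof}
We first show that $\Delta U\cdot\n$ vanishes at the edges of $\Omega$ (the corners, if $d=2$). Put the origin at a point where two faces meet, with normals $\n_1$ and $\n_2$ that are not parallel. Since $U$ vanishes on both faces, its Taylor polynomial of degree two is $(x\cdot\n_1)(x\cdot\n_2)W$ for a constant vector $W$. This polynomial is divergence free, which forces $W\cdot\n_1=W\cdot\n_2=0$. Since $\Delta U(0)=2(\n_1\cdot\n_2)W$, the claim follows.

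Hence $(B\cdot\n)\n$ is Lipschitz on $\partial\Omega$. Its flux is zero because $\dv B=0$. Extend it to a Lipschitz field on $\Omega$ by a linear extension operator. Then remove the divergence with Bogovski\u{\i}'s operator, which is a bounded right inverse of the divergence from the mean zero functions in $L^4$ into $W^{1,4}_0$ (see~\cite{Galdi}). The resulting field $y$ is divergence free and equals $(B\cdot\n)\n$ on $\partial\Omega$. It depends linearly and boundedly on $B\in C^1(\overline\Omega)$, so it is smooth in time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmError}]
Put $\varsigma=\tau^k+h^r$. We use the approximation properties in Lemma~\ref{lmaLagrange} throughout.

\emph{Step 1: A comparison solution.}
Define the corrector $\rho^n$ by
\[
D\rho^n+\lambda\hat\rho^n=-\delta^ky^n\quad(n\geq1),\qquad\rho^{-1}=\rho^0=0 .
\]
The formula $D$ is zero-stable, so Gronwall's lemma gives
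\[
\norm{\rho^n}_{W^{1,4}}+\norm{D\rho^n}_{W^{1,4}}\lesssim\tau^k .
\]
Also $\rho^n_\parallel=0$ on $\partial\Omega$. Let $P_h^n\in Y_h$ interpolate $P^n$, and set
\begin{gather*}
u_c=\Pi(U+\rho),\qquad b_c=\Pi B,\qquad\Phi=DU+\lambda\hat U+\delta^k(B-y),\\
F_c=Du_c+b_c+\nabla P_h+\Pi^\perp\Phi .
\end{gather*}
By the choice of $\rho$, we have $Du_c+\lambda\hat u_c+\delta^kb_c=\Pi\Phi$. By Lemma~\ref{lmaLifting}, $\Phi\in H$. Therefore
\[
Q(F_c-\hat b_c+\lambda\hat u_c)=\nabla P_h+Q(\Pi\Phi+\Pi^\perp\Phi)=\nabla P_h .
\]
Thus $(u_c,b_c,P_h,F_c)$ satisfies the equations \eqref{eqnAbstract} exactly.

Subtract these equations from the scheme. The differences
\[
e=u-u_c,\qquad b_e=b-b_c,\qquad p_e=p-P_h,\qquad F_e=F-F_c
\]
satisfy \eqref{eqnAbstract}, and $e$ and $b_e$ vanish at $n=-1,0$ by \eqref{eqnExactStart}. We set them equal to zero for all $n\leq0$. From now on $v$, $z$, $\E$ and $\D$ refer to this system, so that $\E^0=0$.

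For $n\geq1$ we have $b_e=\nu A_he+\epsilon$ and $F_e=g-\Pi\mathcal N$, where
\begin{align*}
\epsilon&=\nu A_hu_c-\Pi B,\\
g&=\Pi(\partial_tU-DU-D\rho)+\Pi\nabla P-\nabla P_h-\Pi^\perp\Phi,\\
\mathcal N&=\hat\omega\times J(\hat u)-\curl U\times U .
\end{align*}
Lemma~\ref{lmaLagrange} and Taylor's formula give
\begin{equation}\label{eqnResiduals}
\norm{g^n}\lesssim\varsigma,\qquad\abs{(\epsilon^n,w)}\lesssim\varsigma\abs{w}_h\quad(w\in X_h),\qquad\norm{u_c^n-U^n}_{H^1}\lesssim\varsigma .
\end{equation}
Since $W^{1,4}\subset L^\infty$, they also give $\norm{\hat u_c^n}_{L^\infty}\leq L$ for a constant $L$.

\emph{Step 2: The velocity.}
Let $\chi=\hat\omega-\curl U$. Then $\chi-\curl\hat e$ is $O(\varsigma)$ in $L^2$, so
\begin{equation}\label{eqnChi}
\tau\sum\norm{\chi^n}^2\leq18K^2\tau\sum\abs{e^n}_h^2+C\varsigma^2 .
\end{equation}
Write $J(\hat u)=\theta\hat u$ with $0<\theta\leq1$. Then
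\[
\mathcal N=\chi\times\theta\hat e+\chi\times\theta\hat u_c+\curl U\times\bigl(J(\hat u)-U\bigr).
\]
Since $\abs{\theta\hat e}\leq M+L$, Lemma~\ref{lmaConvection} applies to the first term. Since $J(U)=U$, the other two have $L^2$ norm $\lesssim\norm{\chi}+\norm{\hat e}+\varsigma$. Hence
\begin{multline*}
2\tau\sum(F_e^n,v^n)\leq\frac18\sum\D^n+144(M+L)^2\tau^2\sum\norm{\chi^n}^2\\
+C\tau\sum\bigl(\norm{\chi^n}+\norm{\hat e^n}+\varsigma\bigr)\norm{v^n}.
\end{multline*}
By \eqref{eqnParameters}, $144\cdot18\,K^2(M+L)^2\tau\leq\frac23\nu$ when $\tau$ is small. We insert the last display in \eqref{eqnEnergy} and use \eqref{eqnUbyE}, \eqref{eqnResiduals}, \eqref{eqnChi} and Young's inequality. The result is
\[
\frac12\E^N+\frac18\sum\D^n+\nu\tau\sum\abs{e^n}_h^2\leq C\varsigma^2+C\tau\sum(\E^n+\D^n).
\]
For $\tau\leq\tau_0$, Gronwall's lemma gives
\begin{equation}\label{eqnErrorEnergy}
\max_{n\leq N}\E^n+\sum\D^n+\tau\sum\abs{e^n}_h^2\lesssim\varsigma^2 .
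\end{equation}
With \eqref{eqnUbyE} and \eqref{eqnResiduals}, this proves \eqref{eqnVelocityError}.

If $\varsigma\lesssim h^{d/2}$, an inverse inequality gives $\norm{\hat u^n}_{L^\infty}\leq L+Ch^{-d/2}\varsigma\leq M_0$. So the cutoff never acts when $M\geq M_0$.

\emph{Step 3: Time differences.}
Suppose now that $U$ and $P$ vanish for $t\leq0$, and write $x'=\delta x/\tau$. All the sequences above vanish for $n\leq0$, so the equations for the error hold for every $n$. Hence $(e',b_e',p_e',F_e')$ satisfies \eqref{eqnAbstract} with zero history, and its decomposition is $(v',z')$. Let $\E_1$ and $\D_1$ be the corresponding energy and dissipation, and put
\[
Z^N=\max_{n\leq N}\E_1^n+\sum\D_1^n .
\]
The residuals $g'$, $\epsilon'$ and $(u_c-U)'$ obey the bounds \eqref{eqnResiduals}, by the same argument applied to $U'$, $P'$ and $y'$. Also $\norm{u_c'}_{L^\infty}\lesssim1$.

Since the cutoff is idle, $\mathcal N=\chi\times\hat u+\curl U\times(\hat u-U)$. Differencing this product gives
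\begin{multline*}
(\mathcal N')^n=(\chi')^n\times\hat u^n+\chi^{n-1}\times(\hat e'+\hat u_c')^n\\
+(\curl U')^n\times(\hat u-U)^n+\curl U^{n-1}\times(\hat u'-U')^n .
\end{multline*}
With $\mu^n=1+\norm{\chi^{n-1}}_{L^\infty}$, and using Step 2, we find that
\[
\norm{(F_e')^n}\lesssim\abs{(\hat e')^n}_h+\mu^n\norm{(\hat e')^n}+\norm{\chi^{n-1}}+\varsigma .
\]
The field $\chi$ differs from a piecewise polynomial by $O(h^r)$ in $L^\infty$. An inverse inequality therefore gives $\norm{\chi}_{L^\infty}\lesssim1+h^{-d/2}(\norm{\chi}+\varsigma)$. By \eqref{eqnChi} and \eqref{eqnErrorEnergy}, it follows that $\tau\sum(\mu^n)^2\lesssim1$.

The field $(\hat e')^n$ involves only earlier steps, so $\norm{(\hat e')^n}^2\lesssim Z^{n-1}$ by \eqref{eqnUbyE}. Thus, for any $\eta>0$,
\begin{align*}
\tau\sum\mu^n\norm{(\hat e')^n}\,\norm{(v')^n}
&\leq C(Z^N)^{1/2}\Bigl(\tau\sum Z^{n-1}\Bigr)^{1/2}\\
&\leq\eta Z^N+C_\eta\tau\sum Z^{n-1}.
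\end{align*}
The other terms in \eqref{eqnEnergy} are handled by Young's inequality, as in Step 2. Taking the maximum over the final index, and decreasing $\tau_0$ if necessary, we obtain
\[
Z^N+\tau\sum\abs{(e')^n}_h^2\lesssim\varsigma^2+\tau\sum Z^{n-1}.
\]
By Gronwall's lemma the left side is $\lesssim\varsigma^2$. Summing $e'$ in time gives $\abs{e^n}_h\lesssim\varsigma$, which is the gradient bound in \eqref{eqnPressureError}. Moreover $D(v+z)$ is a fixed linear combination of values of $v'+z'$, so
\[
\norm{D(v^n+z^n)}\lesssim\varsigma\qquad\text{for }n\leq N .
\]

\emph{Step 4: The pressure.}
Identity \eqref{eqnFull} holds in $L^2$, so we may pair it with any $\psi\in H^1_0(\Omega)$:
\[
(\nabla p_e,\psi)=\bigl(F_e-D(v+z)-\lambda\Pi^\perp\hat v,\psi\bigr)-\nu a_h(e,\Pi\psi)-(\epsilon,\Pi\psi).
\]
We now know that $\norm{F_e}\lesssim\abs{\hat e}_h+\norm{\hat e}+\varsigma\lesssim\varsigma$. Since $\abs{\Pi\psi}_h\lesssim\norm{\nabla\psi}$, the right side is $\lesssim\varsigma\norm{\nabla\psi}$. Ne\v{c}as's inequality $\norm{q}_{L^2/\R}\lesssim\norm{\nabla q}_{H^{-1}}$, which holds in every bounded Lipschitz domain~\cite{Galdi}, gives $\norm{p_e^n}_{L^2/\R}\lesssim\varsigma$. Since $\norm{P^n-P_h^n}\lesssim h^r$, this proves \eqref{eqnPressureError}.
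\end{proof}

\appendix
\section{Properties of the spatial discretizations}

The facts collected here are proved by standard finite element arguments.

\begin{proposition}\label{ppnExamples}
Examples \textup{(a)}, \textup{(b)} and \textup{(c)} satisfy \textup{(A1)--(A3)}. In example \textup{(b)}, $\abs{w}_h$ is uniformly equivalent on $X_h$ to $\norm{\nabla w}+\norm{h_F^{-1/2}w_\parallel}_{L^2(\partial\Omega)}$.
\end{proposition}

\begin{proof}
Condition (A1) is clear in each case.

\emph{Example \textup{(a)}.}
Condition (A3) is immediate. The domain of $a_h$ is compactly embedded in $L^2$ when $\Omega$ is Lipschitz~\cite{Weber}, and a limit $w$ as in (A2) lies in that domain. If also $w\in H$, then the extension of $w$ by zero has curl in $L^2(\R^d)$ and divergence zero. By the Fourier transform it lies in $H^1(\R^d)$. Hence $w\in V$ and $\norm{\nabla w}=\norm{\curl w}$, and (A2) follows.

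\emph{Example \textup{(b)}.}
For $w\in X_h$, define a matrix field $L_hw$, piecewise polynomial of degree $r-1$, by requiring
\[
(L_hw,\Xi)=\int_{\partial\Omega}\Xi\n\cdot w_\parallel
\]
for all such fields $\Xi$. It is supported in the elements that touch $\partial\Omega$. The discrete trace inequality gives $\norm{L_hw}^2\leq\gamma_0\norm{h_F^{-1/2}w_\parallel}_{L^2(\partial\Omega)}^2$, where $\gamma_0$ depends only on $r$ and the shape regularity. For $\gamma>\gamma_0$,
\[
\abs{w}_h^2\geq\norm{\nabla w-L_hw}^2+(\gamma-\gamma_0)\norm{h_F^{-1/2}w_\parallel}_{L^2(\partial\Omega)}^2 .
\]
The norm equivalence follows.

A sequence as in (A2) is thus bounded in $H^1$, and any limit $w$ has $w_\parallel=0$. If $w\in H$, then $w\cdot\n=0$ as well, so $w\in V$. The fields $L_hw_h$ are bounded in $L^2$ and their supports shrink to $\partial\Omega$. So they tend weakly to zero, and $\norm{\nabla w}\leq\liminf\abs{w_h}_h$.

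For (A3), let $I_h\varphi$ be the Lagrange interpolant, which vanishes near $\partial\Omega$ for small $h$. It converges to $\varphi$ in $W^{1,\infty}$, and
\[
\norm{\Pi\varphi-I_h\varphi}\leq\norm{\varphi-I_h\varphi}\leq C_\varphi h^{r+1}.
\]
By inverse inequalities and \eqref{eqnMesh}, $\Pi\varphi-I_h\varphi\to0$ both in $L^\infty$ and in $\abs{\cdot}_h$.

\emph{Example \textup{(c)}.}
We use two known facts. First, there are projections $\pi_h$ onto $\Sigma_h$ and $X_h$ that commute with the curl, are uniformly bounded in $L^2$, and converge strongly to the identity~\cite{CW,AFW}. Second, in a bounded Lipschitz domain there are bounded linear maps $R_1,R_2\colon H(\operatorname{div})\to H^1$ with $w=R_1w+\curl R_2w$ (see~\cite{CM}).

Let $w_h$ be as in (A2). Along a subsequence, $w_h\rightharpoonup w$ in $H(\operatorname{div})$ and $\curl_hw_h\rightharpoonup\sigma$ in $L^2$. For $\xi\in H(\curl)$,
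\[
(\sigma,\xi)=\lim(\curl_hw_h,\pi_h\xi)=\lim(w_h,\pi_h\curl\xi)=(w,\curl\xi).
\]
Thus $\curl w=\sigma$ and $w\times\n=0$. Since $w_h=\pi_hR_1w_h+\curl\pi_hR_2w_h$, Rellich's theorem gives
\begin{align*}
\norm{w_h}^2&=(w_h,\pi_hR_1w_h)+(\curl_hw_h,\pi_hR_2w_h)\\
&\to(w,R_1w)+(\sigma,R_2w)=\norm{w}^2 .
\end{align*}
So $w_h\to w$ strongly. The rest of (A2) follows as in example (a).

For (A3), the inclusion $\curl\Sigma_h\subset X_h$ shows that $\curl_h\Pi\varphi$ is the $L^2$ projection of $\curl\varphi$ onto $\Sigma_h$. It therefore converges to $\curl\varphi$. The canonical interpolant $I_h\varphi\in X_h$ is divergence free, and $\norm{\varphi-I_h\varphi}_{L^\infty}\leq C_\varphi h^{r+1}$. As in example (b), inverse inequalities and \eqref{eqnMesh} give $\Pi\varphi\to\varphi$ in $L^\infty$ and $\dv\Pi\varphi\to0$ in $L^2$.
\end{proof}

\begin{lemma}\label{lmaLagrange}
In example \textup{(b)} on quasi-uniform meshes, the following hold.
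\begin{enumerate}
\item[(i)] $\Pi$ is uniformly bounded on $L^\infty$ and on $H^1$, and $\norm{w-\Pi w}_{H^1}\lesssim h^r\norm{w}_{H^{r+1}}$.
\item[(ii)] If $w\in H^1$ and $w_\parallel=0$ on $\partial\Omega$, then $\abs{\Pi w}_h\lesssim\norm{w}_{H^1}$.
\item[(iii)] If $U\in V$ is smooth up to the boundary and $w\in X_h$, then
\[
\abs{a_h(\Pi U,w)+(\Delta U,w)}\lesssim h^r\norm{U}_{H^{r+1}}\abs{w}_h .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $L^\infty$ is proved in~\cite{DDW}. The rest of (i) follows from quasi-interpolation and inverse inequalities. For (ii), we have $(\Pi w)_\parallel=(\Pi w-w)_\parallel$ on $\partial\Omega$, and the scaled trace inequality gives $\norm{\Pi w-w}_{L^2(\partial\Omega)}\lesssim h^{1/2}\norm{w}_{H^1}$.

For (iii), note that $U$ vanishes on each face, so $\n\cdot\partial_{\n}U=\dv U=0$ there. Integration by parts then gives $a_h(U,w)=-(\Delta U,w)$. With $\zeta=\Pi U-U$, the discrete trace inequality gives
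\[
\abs{a_h(\zeta,w)}\lesssim\bigl(\norm{\nabla\zeta}+h^{1/2}\norm{\nabla\zeta}_{L^2(\partial\Omega)}+h^{-1/2}\norm{\zeta}_{L^2(\partial\Omega)}\bigr)\abs{w}_h .
\]
By the scaled trace inequality on each element, the factor in parentheses is $\lesssim h^r\norm{U}_{H^{r+1}}$.
\end{proof}

\end{document}
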